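\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multiple-armed incipient infinite clusters by a renewal argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Damron and Sapozhnikov that critical
bond percolation on $\Z^2$, conditioned on any number of alternating arms to
distance $n$, converges as $n\to\infty$. We use neither a separation lemma for
the conditioned measure nor quasi-multiplicativity. The conditioning has only
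polynomial cost, so it leaves at least half of the scales with a typical
geometry. Each such scale has a positive chance to be a renewal, and two
independent samples can be exchanged inside their first common renewal. The only
percolation estimates that we quote are the Russo--Seymour--Welsh theorem and
Harris' inequality. The proof gives a polynomial rate of convergence.
\end{abstract}

\section{Introduction}

\subsection{The model}

In critical bond percolation on $\Z^2$, the edges are independently open or
closed with probability $1/2$, and a dual edge has the state of the edge that it
crosses. An \emph{arm} of an annulus is an open path or a closed dual path
between its two boundaries. There are almost surely no infinite arms. An
\emph{incipient infinite cluster} (IIC) measure describes the model conditioned
to have some.

Kesten \cite{KestenIIC} constructed the measure with one open arm. Damron and
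Sapozhnikov \cite[Theorem~1.6]{DS} constructed the measures with any number of
alternating arms, and used the four-arm measure to describe invasion percolation
near a distant outlet. Their existence theorem is our subject; we do not revisit
their results on the invasion.

With arms of both colours, the conditioning is not monotone. The proofs known to
us deal with this by \emph{arm separation}: under the conditioned measure, at a
prescribed scale, the arms end far from each other with uniformly positive
probability. In \cite{DS}, separation is proved for arms issuing from an
arbitrary circuit with defects, and is then fed into Kesten's contraction
argument for positive matrices. Garban, Pete and Schramm \cite{GPS}, working
mainly on the triangular lattice, replaced the matrices by a coupling of
explorations, which gives a polynomial rate; see also \cite{DGLZ,Yao}. Their
coupling rests on a strong separation lemma and on quasi-multiplicativity.
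Recently Gassmann, Manolescu and Mohanarangan \cite{GMM} obtained a very general
separation theorem from an algorithm which exposes the arms one after another.
To pass from it to an IIC measure, one still needs a coupling or a contraction.

Here we show that the separation step can be left out, because no
\emph{prescribed} scale has to be controlled. It suffices to compare the
conditionings at distances $n$ and $n'\in[n,2n]$. Each has probability at least
$(2n)^{-\alpha}$. If a defect of a dyadic annulus has small enough probability in
\emph{unconditioned} percolation, then a union bound shows that, even after the
conditioning, at least half of the annuli are free of it. The geometric work is
thus reduced to an estimate for ordinary percolation in a single annulus
(Lemma~\ref{lGood}) and a gluing by Harris' inequality (Lemma~\ref{lGlue}).

Several ingredients are borrowed. Lemma~\ref{lGood} is a variant of the estimate
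on fences which is the first step in Kesten's proof of separation
\cite{KestenScaling} (see \cite[Section~4]{Nolin}), and the hooks in its proof
resemble the tubes of \cite{GMM}. Annuli with a minimal number of crossing
clusters play the role of the circuits with defects of \cite{DS} and of the faces
of \cite{GPS}. Our renewals come from the splitting of Athreya--Ney and Nummelin
\cite{AN,Nummelin}, and the exchange of two independent samples is Doeblin's
coupling. Weighing many defects against an a priori lower bound, and then
creating renewals by local changes, is familiar from Ornstein--Zernike theory
\cite{CI}. A positive density of good scales under a two-arm conditioning is
derived in \cite{GM}, as a consequence of separation.

\subsection{Notation}

We write $\PP$ for the law of critical percolation, $\log$ for $\log_2$, and
$B(n)$ for $[-n,n]^2\cap\Z^2$. The boundary curve of $[-n,n]^2$ is denoted by
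$\partial_n$, and $\partial B(n)=\partial_n\cap\Z^2$.

We draw a configuration in the plane in two colours. The open set consists of the
vertices and the open edges. The closed set consists of the dual vertices and the
closed dual edges. These sets are disjoint. A \emph{path} is a simple curve in
one of them, and a \emph{cluster} of a region is a connected component of the
intersection of one of them with the region.

A \emph{contour} is a simple closed polygon around the origin. For contours $a$
and $b$, we write $a\le b$ if $a$ lies in the closed disc bounded by $b$. A path
or a cluster of the closed annulus between $a$ and $b$ is \emph{crossing} if it
meets both contours. Fix $m\geq1$, and let $\sigma$ be the alternating sequence
of $m$ open and $m$ closed colours. Let $A(a,b)$ be the event that the annulus
has $2m$ disjoint crossing paths whose colours alternate in cyclic order. Given
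$l$, put
\[
A_n=A(\partial_l,\partial_n),\qquad \nu_n=\PP(\,\cdot\mid A_n),\qquad n>l.
\]
Thus $A_n$ is the event $B(l)\leftrightarrow_\sigma\partial B(n)$ of \cite{DS}.
The same event with infinite arms is written $B(l)\leftrightarrow_\sigma\infty$.

Constants are positive and finite, and may depend on $m$ and $l$. The threshold
in ``for large $k$'' or ``for large $n$'' may depend on all the parameters
already fixed.

\subsection{Main result}

\begin{theorem}\label{thmIIC}
Let $m\geq1$ and $|\partial B(l)|\geq 2m$. There is a unique probability measure
$\nu_\sigma$ such that $\nu_n(E)\to\nu_\sigma(E)$ for all cylinder events $E$,
and it satisfies
\[
\nu_\sigma(B(l)\leftrightarrow_\sigma\infty)=1.
\]
Moreover, there are $C,\beta>0$ such that, for $n>l$ and all events $E$
determined by the edges of $B(\sqrt n)$,
\begin{equation}\label{eqRate}
|\nu_n(E)-\nu_\sigma(E)|\le Cn^{-\beta}.
\end{equation}
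\end{theorem}

\begin{remark}
Without \eqref{eqRate}, this is \cite[Theorem~1.6]{DS}. Separation lemmas also
give other things, such as up-to-constants estimates and uniformity in rough
boundary conditions. We do not claim to recover those.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{secPrelim} sets up coordinates and proves two elementary lemmas.
In Section~\ref{secProof} we state the two single-scale lemmas and deduce
Theorem~\ref{thmIIC} from them. They are proved in Section~\ref{secLemmas}.

\section{Rings and preliminary results}\label{secPrelim}

\subsection{Rings}

We view $\R^2\setminus\{0\}$ as a vertical cylinder with coordinates
\[
\theta=\frac{\arg x}{2\pi}\in\R/\Z,\qquad t=\log(|x_1|+|x_2|).
\]
From now on, rectangles and the words left, right, top and bottom refer to these
coordinates. When a number $k$ is used as a contour, it stands for the
\emph{level} $\{t=k\}$. For an integer $k\geq1$, the \emph{ring} $R_k$ is the
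annulus $\{k\le t\le k+1\}$. Let $N_k$ be its number of crossing clusters, both
colours counted.

The \emph{tile} of an edge $e$ is the convex hull of $e$ and its dual edge.
Exactly one diagonal of each tile is drawn. Every ring is a union of tiles, and
we call the corresponding edges the edges of the ring. Different rings have no
common edge, so their configurations are independent.

In each tile, take the two segments which are parallel to the drawn diagonal and
join midpoints of sides. These segments form disjoint curves, the
\emph{interfaces}, which meet neither colour. An interface has an open side and a
closed side. The tile corners next to it on its open side are joined to each
other by open edges of the tiles that it visits, and likewise on the closed side.

\subsection{Preliminary results}

We take the following standard facts for granted; for the first two see
\cite[Sections~2.2 and~11.7]{Grimmett}.

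\begin{enumerate}
\item (Harris' inequality.) Under a product measure, increasing events are
positively correlated, and so are decreasing events.

\item (RSW.) Let $D$ be a simple polygon in the cylinder with two disjoint marked
sides. There is $c>0$ such that, for large $k$ and either colour, the marked
sides of $D+(0,k)$ are joined within it by a path of that colour with probability
at least $c$. One constant $c$ serves for all shrunken and horizontally shifted
copies of $D$, with a threshold for $k$ that depends on the size of the copy.
This is the usual RSW theorem, since vertical shifts are dilations of the plane
and the coordinates are bi-Lipschitz on any fixed annulus.

\item (Planar topology.)
\begin{itemize}
\item[(T1)] Disjoint crossings of an annulus, followed from either boundary,
first reach any intermediate contour in their cyclic order. In particular,
$A(a,d)\subset A(b,c)$ when $a\le b\le c\le d$.
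\item[(T2)] If $2m$ crossing paths end on one boundary of an annulus at points
whose colours alternate in cyclic order, then they lie in distinct clusters of
the annulus.
\item[(T3)] If $N_k\le1$, no interface crosses $R_k$. If $N_k\geq2$, exactly
$N_k$ interface arcs cross $R_k$, and they cut it into $N_k$ strips. Each strip
contains one crossing cluster, which borders both of its sides. In particular,
the crossing clusters alternate in colour and $N_k$ is even.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lApriori}
There are $\alpha,c_0,C_0>0$ such that, for large $n$ and $k$,
\[
\PP(A_n)\geq n^{-\alpha},\qquad \PP(N_k=2m)\geq 2c_0,\qquad \EE N_k\le C_0.
\]
\end{lemma}

\begin{proof}
Fix disjoint closed arcs $I_1,\dots,I_{2m}$ of $\R/\Z$, coloured alternately, and
a large $k_0$. Since $|\partial B(l)|\geq2m$, there are $2m$ disjoint lattice rays
leaving $\partial_l$, alternately primal and dual. Bend them, keeping them
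disjoint, so that the $i$th ends by crossing $I_i\times[k_0,k_0+1]$ vertically.
Require it to have the colour of $I_i$. For $k_0\le k\le\log n+1$, require also a
horizontal crossing of $I_i\times[k,k+1]$ and a vertical crossing of
$I_i\times[k,k+2]$ in that colour. These $O(\log n)$ events imply $A_n$, and
events of opposite colours involve disjoint sets of edges. RSW and Harris'
inequality give the first bound.

The same tools produce a closed circuit in $R_k$ with probability bounded below.
So $R_k$ has an open crossing with probability at most some $\rho<1$. Reveal one
by one the open clusters of $R_k$ which meet its bottom, and stop when $j$
crossing ones have been found or none is left. This decides whether $N_k\geq2j$.
For $j\geq2$ this follows from (T3). For $j=1$, note that a closed crossing exists
exactly when the open crossing cluster found has no circuit around the origin.
If $N_k\geq2j+2$, the unrevealed edges contain a further open crossing. Hence
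\[
\PP(N_k\geq2j+2)\le\rho\,\PP(N_k\geq2j),\qquad j\geq1.
\]
This bounds $\EE N_k$, and gives $\PP(N_k=2m)\geq(1-\rho)\PP(N_k\geq2m)$. The last
probability is bounded below by (T2) and RSW in the rectangles
$I_i\times[k,k+1]$.
\end{proof}

\begin{lemma}\label{lCut}
Let $a\le k$ and $k+1\le d$. If $N_k=2m$, then $A(a,d)$ occurs if and only if
both $A(a,k+1)$ and $A(k,d)$ occur.
\end{lemma}

\begin{proof}
One direction is (T1). For the other, let $\CC_1,\dots,\CC_{2m}$ be the crossing
clusters of $R_k$. By (T2), the arms of $A(a,k+1)$ lie in $2m$ distinct clusters
of their annulus. Each of these contains some $\CC_i$, hence exactly one. So,
between $a$ and $k+1$, every $\CC_i$ is joined to $a$ and no two are joined to
each other. Likewise, between $k$ and $d$, every $\CC_i$ is joined to $d$ and no
two are joined to each other.

Suppose that two of them are joined between $a$ and $d$. Then some path joins two
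of them and meets $\bigcup_i\CC_i$ only at its ends. It contains no crossing of
$R_k$, so it stays between $a$ and $k+1$ or between $k$ and $d$, a contradiction.
Thus the $\CC_i$ lie in distinct crossing clusters of the whole annulus. A
crossing path in the $i$th of these first reaches level $k+1$ in $\CC_i$. By (T1)
and (T3), these paths alternate.
\end{proof}

\section{Proof of Theorem~\ref{thmIIC}}\label{secProof}

A \emph{port} of $R_k$ is a square attached to it from outside, of the form
\[
[is,(i+1)s]\times[k+1,k+1+s]\qquad\text{or}\qquad[is,(i+1)s]\times[k-s,k],
\]
where $i\in\Z$ and $s\in\{4^{-2},4^{-3},\dots\}$. For a cluster $\CC$ of $R_k$ and
a port $Q$, let $F(\CC,Q)$ be the event that a path in $R_k\cup Q$ joins $\CC$ to
the side of $Q$ farthest from $R_k$.

We call $R_k$ \emph{$\eta$-good} if $N_k\le1$, or if on each of its two boundaries
one can assign to every crossing cluster $\CC$ a port $Q_\CC$ so that
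\begin{itemize}
\item[-] the ports are disjoint, have side at least $\eta$, and are in the same
cyclic order as their clusters;
\item[-] given the configuration of $R_k$, each event $F(\CC,Q_\CC)$ has
probability at least $\eta$.
\end{itemize}
This property depends only on the edges of $R_k$. The next two lemmas concern the
product measure, and are proved in Section~\ref{secLemmas}.

\begin{lemma}\label{lGood}
For every $\delta>0$ there is $\eta>0$ such that, for large $k$, the ring $R_k$ is
$\eta$-good with probability at least $1-\delta$.
\end{lemma}

\begin{lemma}\label{lGlue}
For every $\eta>0$ there is $q>0$ such that the following holds for large $k$ and
all contours $a\le k-1$ and $d\geq k+2$. If $A(a,k)$ and $A(k+1,d)$ occur and
$R_{k-1}$ and $R_{k+1}$ are $\eta$-good, then
\[
\PP\big(A(a,d)\mid\text{edges not in }R_k\big)\geq q.
\]
\end{lemma}

Take $\alpha$ and $c_0$ from Lemma~\ref{lApriori}, and fix $\delta>0$ with
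\begin{equation}\label{eqDelta}
\delta\le c_0,\qquad 16\delta\le2^{-30(2\alpha+1)}.
\end{equation}
Then take $\eta$ from Lemma~\ref{lGood} and $q$ from Lemma~\ref{lGlue}. We may
assume that $q$ is a power of $1/2$, and we write ``good'' for ``$\eta$-good''.

Let $n$ be large, let $n\le n'\le2n$, and let $E$ be determined by the edges of
$B(\sqrt n)$. We will compare $\nu_n(E)$ with $\nu_{n'}(E)$, using the scales
\[
\mathcal K=7\Z\cap\big[\tfrac12\log n+5,\ \log n-5\big],\qquad
K=|\mathcal K|\geq\tfrac1{15}\log n.
\]
For $k\in\mathcal K$, the blocks of rings $R_{k-3},\dots,R_{k+3}$ share no edges
and lie between $B(\sqrt n)$ and $\partial_n$. Steps 1 and 2 apply to $n'$ as well
as to $n$.

\bigskip
\textit{Step 1: Renewals.}
Let $G_j$ be the event that $R_j$ is good and $N_j=2m$. Then
$\PP(G_j)\geq2c_0-\delta\geq c_0$ for large $j$, and $G_j\subset A(j,j+1)$.

Fix $k\in\mathcal K$ and configurations of $R_{k-1}$ and $R_{k+1}$ in
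$G_{k-1}\cap G_{k+1}$. The configurations of $R_k$ are equally likely, and their
number is a large power of $2$. By Lemma~\ref{lGlue}, a fraction at least $q$ of
them produce $A(k-1,k+2)$. Among these, select by a fixed rule a set of
probability \emph{exactly} $q$. Let $J_k$, the \emph{renewal} at $k$, be the event
that $G_{k-1}\cap G_{k+1}$ occurs and the configuration of $R_k$ is a selected
one. It depends only on $R_{k-1}$, $R_k$ and $R_{k+1}$, and its definition does
not involve $n$.

On $J_k$, Lemma~\ref{lCut} applies to both $R_{k-1}$ and $R_{k+1}$. It shows that
$A_n$ is equivalent to
\[
A(\partial_l,k)\cap A(k-1,k+2)\cap A(k+1,\partial_n),
\]
and the middle event is implied by $J_k$. Put
\[
\In_k=A(\partial_l,k)\cap G_{k-1},\qquad
\Out_{k,n}=G_{k+1}\cap A(k+1,\partial_n).
\]
These events depend on the edges below and above $R_k$, respectively. We have
proved the factorization
\begin{equation}\label{eqFactor}
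\PP(A_n\cap J_k\mid\text{edges not in }R_k)
=q\,\mathbf 1_{\In_k}\mathbf 1_{\Out_{k,n}}.
\end{equation}

\bigskip
\textit{Step 2: A renewal can be created between two good rings.}
Let $\mathcal F_k$ be generated by the edges not in $R_{k-2},\dots,R_{k+2}$. Let
$U_k\in\mathcal F_k$ be the event that $R_{k-3}$ and $R_{k+3}$ are good. We claim
that
\begin{equation}\label{eqCreate}
\nu_n(J_k\mid\mathcal F_k)\geq\kappa:=c_0^2q^3\qquad\nu_n\text{-a.s. on }U_k.
\end{equation}
The events $A(\partial_l,k-2)$ and $A(k+3,\partial_n)$ belong to $\mathcal F_k$
and hold $\nu_n$-a.s. Suppose that they and $U_k$ occur. Sample $R_{k-1}$, which
satisfies $G_{k-1}$ with probability at least $c_0$, and then apply
Lemma~\ref{lGlue} to $R_{k-2}$. This gives $\PP(\In_k\mid\mathcal F_k)\geq c_0q$.
In the same way, $\PP(\Out_{k,n}\mid\mathcal F_k)\geq c_0q$. By \eqref{eqFactor}
and independence,
\[
\nu_n(J_k\mid\mathcal F_k)\geq\PP(A_n\cap J_k\mid\mathcal F_k)\geq q(c_0q)^2.
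\]

\bigskip
\textit{Step 3: Two independent samples have a common renewal.}
Let $(\omega,\omega')$ have law $\mu=\nu_n\otimes\nu_{n'}$, and set
\[
\mathcal U=\{k\in\mathcal K:\omega,\omega'\in U_k\},\qquad
\tau=\min\{k\in\mathcal K:\omega,\omega'\in J_k\},
\]
with $\min\emptyset=\infty$. Under $\PP^{\otimes2}$, the elements of $\mathcal K$
are missing from $\mathcal U$ independently, each with probability at most
$4\delta$. Also, $\mu\le(2n)^{2\alpha}\PP^{\otimes2}$ by Lemma~\ref{lApriori}. A
union bound and \eqref{eqDelta} give
\[
\mu(|\mathcal U|<K/2)\le(2n)^{2\alpha}\,2^K(4\delta)^{K/2}
\le(2n)^{2\alpha}(16\delta)^{(\log n)/30}\le4^\alpha/n.
\]
Now condition on $\mathcal U$ and examine its elements in turn. For each
$k\in\mathcal K$, the set $\mathcal U$ and the renewals at the other scales of
$\mathcal K$ are $\mathcal F_k\otimes\mathcal F_k$-measurable. By
\eqref{eqCreate}, each $k\in\mathcal U$ is therefore a common renewal with
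probability at least $\kappa^2$, whatever the earlier outcomes. Hence, for some
$C_1,\beta>0$,
\begin{equation}\label{eqTau}
\mu(\tau=\infty)\le4^\alpha/n+(1-\kappa^2)^{K/2}\le C_1n^{-\beta}.
\end{equation}

\bigskip
\textit{Step 4: Exchange.}
For $k\in\mathcal K$, the events $E$ and $\{\tau\geq k\}$ depend only on edges
below $R_k$. Applying \eqref{eqFactor} to both samples, we get
\[
\mu(\omega\in E,\ \tau=k)
=\PP^{\otimes2}\big(\omega\in E;\ \omega,\omega'\in\In_k;\ \tau\geq k\big)\,
\frac{q^2\,\PP(\Out_{k,n})\,\PP(\Out_{k,n'})}{\PP(A_n)\,\PP(A_{n'})}.
\]
The same formula holds with $\omega'\in E$ in place of $\omega\in E$. The two
right-hand sides are equal, because $\PP^{\otimes2}$ and $\tau$ are symmetric in
$\omega$ and $\omega'$. Summing over $k$ and using \eqref{eqTau}, we obtain
\begin{equation}\label{eqCauchy}
|\nu_n(E)-\nu_{n'}(E)|\le\mu(\tau=\infty)\le C_1n^{-\beta},\qquad n\le n'\le2n.
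\end{equation}

\bigskip
\textit{Step 5: Conclusion.}
Adding \eqref{eqCauchy} along $n,2n,4n,\dots$ gives
$|\nu_n(E)-\nu_{n'}(E)|\le Cn^{-\beta}$ for all $n'\geq n$. Thus $\nu_n(E)$
converges for every cylinder event, and \eqref{eqRate} holds after enlarging $C$
to cover small $n$. By Kolmogorov's theorem, the limits define a unique
probability measure $\nu_\sigma$.

Each $A_r$ is a cylinder event with $\nu_n(A_r)=1$ for $n\geq r$, so
$\nu_\sigma(\bigcap_{r>l}A_r)=1$. There are finitely many systems of alternating
arms from $\partial_l$ to $\partial_r$, and each restricts to a system for any
smaller $r$. By K\"onig's lemma, $\bigcap_{r>l}A_r$ implies
$B(l)\leftrightarrow_\sigma\infty$. \qed

\section{Proof of Lemmas~\ref{lGood} and~\ref{lGlue}}\label{secLemmas}

\subsection{Proof of Lemma~\ref{lGood}}

We show that suitable ports exist on the top of $R_k$, except with probability
$\delta/2$. The argument for the bottom is the same, upside down. Shift $t$ so
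that the top is $\{t=0\}$.

\bigskip
\textit{Step 1: Few interfaces are long.}
Let $z=(\theta_z,0)$ be the midpoint of a tile side, and put
\[
D_z=[\theta_z-\tfrac14,\theta_z+\tfrac14]\times[-\tfrac14,0].
\]
Let $\gamma_z$ be the interface from $z$ into $D_z$, stopped when it next hits the
boundary of $D_z$. Call $z$ \emph{long} if $\gamma_z$ ends on the left, right or
bottom side.

Cover the top of $R_k$ by a bounded number of lattice translates of the set
$\{|x_1|+|x_2|\le2^{k-10}\}$. If a long point $z$ lies in one of them, then
$\gamma_z$ crosses the corresponding translate of $R_{k-10}$. A given interface
crossing of this translate is part of at most two curves $\gamma_z$, since an
interface arc of $R_k$ has two ends. By (T3) and the bound $\EE N_{k-10}\le C_0$,
\begin{equation}\label{eqLong}
\sum_z\PP(z\text{ is long})\le C_2.
\end{equation}

\bigskip
\textit{Step 2: A long interface has many chances to reach a port.}
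Fix $z$ and condition on a value of $\gamma_z$ for which $z$ is long. This reveals
the tiles visited by $\gamma_z$ and no others. The curve cuts $D_z$ in two. Its
\emph{left side} is the one facing the part which contains the top of $D_z$ to the
left of $z$. Let $\CC_z$ be the cluster of $R_k$ which borders $\gamma_z$ on that
side. We suppose that it is open; otherwise exchange the colours below.

Let $j_0$ be a large integer. For $s=4^{-j}$ with $2\le j\le j_0$, let $u$ be the
multiple of $s$ with $u\le\theta_z<u+s$. Define the U-shaped \emph{hook}
\[
H_s=(u,0)+s\Big([-2,-1]\times[-2,1]\ \cup\ [-2,3]\times[-2,-1]\ \cup\
[2,3]\times[-2,0]\Big).
\]
It passes under $z$. Its left leg sticks out of the ring in the port
$Q_s=[u-2s,u-s]\times[0,s]$, and the rest of it lies in $D_z$. Its points are at
sup-distance between $s$ and $3s$ from $z$. So, for large $k$, no tile meets two
hooks, and the last tile of $\gamma_z$ meets none.

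Let $\tilde\omega$ be obtained from the configuration $\omega$ by opening the
edges of all tiles visited by $\gamma_z$. Call $s$ a \emph{success} if an
$\tilde\omega$-open path in $H_s$ joins the top of the left leg to the top of the
right leg. Given $\gamma_z$, the edges are independent in $\tilde\omega$, and each
is open with probability at least $1/2$. Hence the successes are independent. By
RSW, each has probability at least some $c_1>0$ which does not depend on $j_0$.

\emph{A success at $s$ implies $F(\CC_z,Q_s)$ in $\omega$.} Indeed, $\gamma_z$
separates the two ends of the path in $D_z\cup Q_s$. Followed from the top of
$Q_s$, the path must therefore meet $\gamma_z$, and it first does so from the left
side. Let $v$ be its last lattice vertex before this meeting. Then $v$ is a tile
corner next to $\gamma_z$ on its open side, so $v\in\CC_z$. Up to $v$ the path is
open in $\omega$, because every edge of the hook that we changed is crossed by
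$\gamma_z$.

By \eqref{eqLong}, the probability that some long point has fewer than two
successes is at most $C_2\,j_0(1-c_1)^{j_0-2}$. Fix $j_0$ so that this is at most
$\delta/4$.

\bigskip
\textit{Step 3: Choice of the ports.}
Suppose that $N_k\geq2$ and that every long point has two successes. By (T3), the
upper ends of the crossing interfaces cut the top of $R_k$ into open arcs $I_\CC$,
one for each crossing cluster $\CC$, and $\CC$ meets the top only in $I_\CC$. The
right end $z$ of $I_\CC$ is long, and $\CC=\CC_z$.

Let $s<s'$ be successes for $z$. Since $F(\CC,Q_{s'})$ occurs, $\CC$ meets the base
of $Q_{s'}$. So $I_\CC$ extends at least $s'\geq4s$ to the left of $z$, and
contains the whole base of $Q_s$. Put $Q_\CC=Q_s$. These ports stand on their own
arcs, so they are disjoint and correctly ordered. All the events $F(\CC,Q_\CC)$
occur.

It remains to bound their conditional probabilities from below. Let $M$ be the
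number of ports of side at least $4^{-j_0}$, which does not depend on $k$. Given
the configuration of $R_k$, there are at most $MN_k$ events $F(\CC,Q)$ with $\CC$
crossing and $Q$ such a port. Call one \emph{unlikely} if its conditional
probability is less than $\eta$. By a union bound,
\[
\PP(\text{some unlikely event occurs})\le\eta M\,\EE N_k\le\eta MC_0.
\]
Choose $\eta\le4^{-j_0}$ so that this is at most $\delta/4$. Outside an event of
probability $\delta/2$, the ports $Q_\CC$ then have all the required properties.
\qed

\subsection{Proof of Lemma~\ref{lGlue}}

Fix the edges not in $R_k$. By (T2), the final crossings of $R_{k-1}$ by the arms
of $A(a,k)$ lie in distinct clusters $\CC_1^-,\dots,\CC_{2m}^-$ of that ring. Let
$Q_1^-,\dots,Q_{2m}^-\subset R_k$ be their ports. In the same way, the arms of
$A(k+1,d)$ give clusters $\CC_i^+$ of $R_{k+1}$ and ports $Q_i^+\subset R_k$.
Number both families counterclockwise, starting from an open cluster, so that
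$\CC_i^-$ and $\CC_i^+$ have the same colour.

Prolong the ports $Q_i^-$ vertically up to level $k+\frac14$, and the ports
$Q_i^+$ down to level $k+\frac34$. Lift both families to the universal cover of
the cylinder, each in increasing order within one period, and interpolate linearly
between these two levels. This gives disjoint polygonal corridors
$T_1,\dots,T_{2m}$ across $R_k$, where $T_i$ begins with $Q_i^-$ and ends with
$Q_i^+$. For a given $\eta$, the ports have finitely many possible arrangements, up
to a vertical shift. We fix one system of corridors for each. For large $k$, no
tile meets two corridors of a system.

For each $i$, require the following, in the colour of $\CC_i^\pm$:
\begin{itemize}
\item[-] the events $F(\CC_i^-,Q_i^-)$ and $F(\CC_i^+,Q_i^+)$;
\item[-] horizontal crossings of $Q_i^-$ and of $Q_i^+$;
\item[-] a path $V_i$ in $T_i$ from its bottom to its top.
\end{itemize}
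By goodness and RSW, each of these five events has conditional probability at
least some $c_2=c_2(\eta)>0$. They are monotone in the same direction, and they
involve only those tiles of $R_k$ which meet $T_i$. By Harris' inequality in each
corridor and independence between corridors, all of them occur with probability at
least $q=c_2^{10m}$.

We check that $A(a,d)$ then occurs. Both $V_i$ and the path given by
$F(\CC_i^-,Q_i^-)$ cross $Q_i^-$ vertically, so both meet its horizontal crossing.
Together with $\CC_i^-$ and the $i$th arm from $a$, these three paths form a
connected set $\Gamma_i^-$ of one colour, which crosses the annulus between $a$ and
$k+1$. The sets $\Gamma_i^-$ are disjoint by (T2). Likewise, we get disjoint sets
$\Gamma_i^+\supset V_i$ crossing the annulus between $k$ and $d$.

Apart from $V_i$, the set $\Gamma_i^-$ lies below level $k+\frac12$ and the set
$\Gamma_i^+$ lies above it. Hence the sets $\Gamma_i^-\cup\Gamma_i^+$ are disjoint
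too. The $i$th of them contains a path from $a$ to $d$, which meets level
$k+\frac12$ only in $T_i$. By (T1), these paths alternate. \qed

\end{document}
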